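\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Redheffer: From an Interval to the Whole Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yun found the critical exponent in a Redheffer inequality for the cosine on $[0,1/2]$. We solve the corresponding problem on the whole real line, for every Bessel function $J_\nu$ with $\nu>-1$ and with any number $n$ of zeros built into the bound. The conditions we obtain are necessary and sufficient. The critical exponent is $(2\nu+5)/4$ for every odd $n$ and $(2\nu+1)/4$ for every even $n$. For $n=1$ there is a pointwise best inequality, which strictly improves both Yun's inequality and Redheffer's. We also answer Yun's question on induction thresholds and give phase-dependent error bounds for quantum phase estimation.
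\end{abstract}

\section{Introduction}

Quantum phase estimation returns one of the two grid points next to the true phase with probability at least $8/\pi^2$. Yun \cite{Yun} traced this estimate to the case $\alpha=2$ of
\begin{equation}\label{eq:yun}
(1+4x^2)^{1/\alpha}\cos(\pi x)\ge 1-4x^2,
\end{equation}
and showed that \eqref{eq:yun} holds on $[0,1/2]$ exactly when $0<\alpha\le\alpha_T:=\log 2/\log(4/\pi)\approx 2.869$. The model for \eqref{eq:yun} is Redheffer's inequality \cite{Red},
\begin{equation}\label{eq:red}
\frac{\sin(\pi x)}{\pi x}\ge\frac{1-x^2}{1+x^2},
\end{equation}
which is true for \emph{every} real $x$. We ask which inequalities of this kind hold on the whole line, and which of them is the best.

Most refinements stop at the first zero. This applies to the sharp power bounds of Zhu and Sun \cite{ZS}, the rational lower bound of Li and Li \cite{LL}, and the polynomial-exponential bounds of Bagul et al.\ \cite{BDKC}. It also applies to the Bessel versions of Baricz \cite{Bar}, Baricz and Wu \cite{BW}, and Baricz and Mehrez \cite{BM}. Ozawa and Takeuchi \cite{OT} do work on the whole line: they carry \eqref{eq:red}, with the same shape of bound, to a class of antiperiodic functions (see also \cite{ST}). Algebraic envelopes of $|J_\nu|$ are known too \cite{Com}, but they do not follow the sign changes. We know of no earlier characterization of the Redheffer inequalities that hold on the whole line.

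Our main result, Theorem~\ref{thm:main}, gives one. Let $\J_\nu$ be the Bessel function normalized by $\J_\nu(0)=1$, and let $j_1$ be its first positive zero. The simplest case says that, for $c,p>0$,
\[
(1+cx^2)^p\,\J_\nu(j_1x)\ge 1-x^2\ \text{ on }\R
\quad\Longleftrightarrow\quad
(1+c)^p=\frac{2}{j_1|\J_\nu'(j_1)|}\ \text{ and }\ p\le\frac{2\nu+5}{4}.
\]
Thus \eqref{eq:yun} holds on $\R$ for exactly one exponent, $\alpha=\alpha_T$. Neither that inequality nor \eqref{eq:red} is optimal. The best ones, even when any number of factors $(1+cx^2)^p$ is allowed, are
\begin{equation}\label{eq:best}
\cos(\pi x)\ge\frac{1-4x^2}{1+(16/\pi-4)x^2},\qquad
\frac{\sin(\pi x)}{\pi x}\ge\frac{1-x^2}{\bigl(1+(2^{2/3}-1)x^2\bigr)^{3/2}},\qquad x\in\R .
\end{equation}
The full theorem treats inequalities that are exact at the first $n$ zeros, and reverse inequalities as well. For the cosine and for $\sin(\pi x)/(\pi x)$ it yields convergent sequences of lower and upper bounds, each valid on all of $\R$. We return to phase estimation in the last section.

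\section{Redheffer Inequality}

Fix $\nu>-1$. Let $j_1<j_2<\cdots$ be the positive zeros of $J_\nu$, and put
\[
a_k=j_k^2,\qquad \mu=\frac{2\nu+1}{4},\qquad \J_\nu(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x).
\]
In particular $\J_{-1/2}(x)=\cos x$ and $\J_{1/2}(x)=\sin x/x$. We use these classical facts \cite[Chapters 7 and 15]{Wat}:
\begin{gather}
\J_\nu(x)=f(x^2),\qquad f(y)=\prod_{k\ge1}\Bigl(1-\frac y{a_k}\Bigr),\qquad \sigma:=\sum_{k\ge1}\frac1{a_k}=\frac1{4(\nu+1)},\notag\\
\J_\nu(x)=x^{-2\mu}\bigl(A_\nu\cos(x-\pi\mu)+o(1)\bigr)\quad(x\to\infty),\qquad A_\nu>0.\label{eq:asym}
\end{gather}
Moreover $j_1$ increases with $\nu$, and $a_1>\nu(\nu+2)$ for $\nu>0$. We split $f=\Pi_nT_n$, where $\Pi_n$ is the product over $k\le n$ and $T_n$ is the product over $k>n$. Set
\[
\kappa=\frac1{T_1(a_1)}=\frac{2}{j_1|\J_\nu'(j_1)|}>1 .
\]
So $\kappa=4/\pi$ for $\nu=-1/2$, and $\kappa=2$ for $\nu=1/2$.

\begin{definition}
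A \emph{weight} is a finite, possibly empty, product $W(y)=\prod_i(1+c_iy)^{p_i}$ with $c_i,p_i>0$. Its \emph{exponent} is $P=\sum_ip_i$.
\end{definition}

Since $yW'(y)/W(y)\le P$, the function $y^\gamma/W(y)$ is nondecreasing on $(0,\infty)$ whenever $P\le\gamma$. We use this repeatedly. Up to the first zero, concavity alone settles the problem.

\begin{proposition}\label{prop:first}
A weight satisfies $W(x^2)\J_\nu(x)\ge1-x^2/a_1$ for $|x|\le j_1$ if and only if $W(a_1)\ge\kappa$.
\end{proposition}

\begin{proof}
The inequality says that $\log(WT_1)\ge0$ on $[0,a_1]$. This function is concave and vanishes at $0$, so only its value at $a_1$ matters.
\end{proof}

For $\nu=-1/2$ and $W(y)=(1+y/a_1)^{1/\alpha}$ we recover the threshold $\alpha_T$. A similar argument proves the equality $\alpha_n=\beta_n$, which was shown for $n=2$ and left open in general in \cite[Section 2.1]{Yun}. We need the function
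\begin{equation}\label{eq:phi}
\phi_b(s)=\log(1-b+be^s),\qquad \phi_b(0)=0,\qquad \phi_b''(s)=\frac{b(1-b)e^s}{(1-b+be^s)^2}.
\end{equation}

\begin{proposition}
Let $n\ge2$, $\alpha>0$ and $F_n(y)=\prod_{k=2}^n(1-y/(2k-1)^2)$. Then $(1+y)^{1/\alpha}F_n(y)\ge1+y/(4n-2)$ holds on $[0,1]$ if and only if it holds at $y=1$.
\end{proposition}

\begin{proof}
With $y=e^s-1$, the logarithm of the ratio of the two sides is
\[
\frac s\alpha+\sum_{k=2}^n\phi_{-1/(2k-1)^2}(s)-\phi_{1/(4n-2)}(s).
\]
By \eqref{eq:phi} it is concave on $[0,\log2]$ and vanishes at $0$.
\end{proof}

\subsection{Tuning through Interpolation}

Fix $n\ge1$ and put $d=2\lfloor n/2\rfloor$. Let $W$ be a weight, and let $D$ be a real polynomial of degree at most $d$ with $D(0)=1$. The \emph{Redheffer inequality of order $n$} is
\begin{equation}\label{eq:R}
(-1)^{n-1}\Bigl[D(x^2)\,W(x^2)\,\J_\nu(x)-\Pi_n(x^2)\Bigr]\ge0 .
\end{equation}
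For $n=1$ we have $D=1$, and \eqref{eq:yun} and \eqref{eq:red} are special cases. For even $n$ the direction is reversed. Three conditions will decide whether \eqref{eq:R} holds:
\begin{itemize}
\item[(A)] $D(a_k)W(a_k)T_n(a_k)=1$ for $k=1,\dots,n$;
\item[(B)] if $n$ is even, $D'(0)+W'(0)\le\sum_{k>n}1/a_k$;
\item[(C)] $P\le\mu+1$ if $n$ is odd, and $P\le\mu$ if $n$ is even.
\end{itemize}
Write $g=1/(WT_n)$ and $\omega(y)=\prod_{k\le n}(y-a_k)$. Square brackets after a function denote divided differences, with repeated nodes allowed.

\begin{lemma}\label{lem:dd}
A divided difference of $g$ at an odd number of nodes in $[0,a_{n+1})$ is positive. One at an even number of nodes is strictly increasing in each node. If $W=1$, all of them are positive.
\end{lemma}

\begin{proof}
Take independent standard exponential variables $X_k$ and gamma variables $G_i$ of shape $p_i$ and scale $1$. Let $Z=\sum_{k>n}X_k/a_k-\sum_ic_iG_i$. Then $g(y)=\mathbb E\,e^{yZ}$ on an open interval containing $[0,a_{n+1})$. Hence $g^{(l)}(y)=\mathbb E\,Z^le^{yZ}$ is positive for even $l$, and for all $l$ if $W=1$.

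A divided difference at $l+1$ nodes equals $g^{(l)}(\xi)/l!$ for some $\xi$ in their convex hull. Its derivative in one node is the divided difference with that node repeated.
\end{proof}

\begin{proposition}\label{prop:local}
Inequality \eqref{eq:R} holds for $|x|<j_{n+1}$ if and only if \textup{(A)} and \textup{(B)} hold. In that case it is strict there except at $0,\pm j_1,\dots,\pm j_n$. Also, the coefficient of $y^d$ in $D$ is positive, and $D<g$ on $(a_n,a_{n+1})$.
\end{proposition}

\begin{proof}
For $y=x^2<a_{n+1}$, the left side of \eqref{eq:R} equals
\[
\frac{W(y)T_n(y)}{a_1\cdots a_n}\,\omega(y)\,\bigl(g(y)-D(y)\bigr),
\]
and the first factor is positive. Since $\omega$ changes sign at $a_1,\dots,a_n$, the inequality forces $g(a_k)=D(a_k)$, which is (A). For even $n$ we have $\omega(0)>0$ and $g(0)=D(0)$. So the inequality also forces $g'(0)\ge D'(0)$, which is (B).

Conversely, under (A) the polynomial $D$ interpolates $g$ at $0,a_1,\dots,a_n$. Therefore
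\[
g(y)-D(y)=y\,\omega(y)\,h(y),\qquad h(y)=g[0,a_1,\dots,a_n,y].
\]
For odd $n$, Lemma~\ref{lem:dd} gives $h>0$. For even $n$, it shows that $h$ is strictly increasing, and $h(0)=(g'(0)-D'(0))/\omega(0)\ge0$ by (B). In both cases $h>0$ on $(0,a_{n+1})$, which proves the inequality and the strictness claims. Finally, the coefficient of $y^d$ in $D$ is a divided difference of $g$ at $d+1$ nodes, and $d+1$ is odd.
\end{proof}

\subsection{Sharpest Bound}

It remains to control the infinitely many oscillations beyond $j_{n+1}$. Put
\[
\tau=\nu^2-\tfrac14,\qquad \tau_\pm=\max(\pm\tau,0),\qquad q(x)=1-\tau/x^2,\qquad u(x)=x^{2\mu}\J_\nu(x).
\]
Then $u''+qu=0$ on $(0,\infty)$. Note that $\tau_-\le1/4$, and that $\tau_-=0$ unless $|\nu|<1/2$.

If $\nu\ge-1/2$, the facts quoted above give $a_1\ge\pi^2/4>2$ and $a_1>\tau_+$. Consequently $q\le9/8$ on $[j_1,\infty)$ for every $\nu>-1$, and Sturm's comparison theorem gives $j_2-j_1>2$. In particular $a_2>4>2\tau_+$ when $\nu<-1/2$. So for every $\nu>-1$,
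\begin{equation}\label{eq:zeros}
a_2>\tau_+,\qquad a_1+a_2>2\tau_+ .
\end{equation}

We use Sonin's classical energy function \cite[\S7.31]{Sze}, in the form
\[
E(x)=\frac{u'(x)^2+q(x)u(x)^2}{\min(q(x),1)},\qquad x>\sqrt{\tau_+}.
\]
Its derivative is $-q'u'^2/q^2$ if $\tau\ge0$, and $q'u^2$ if $\tau<0$. Since $q'=2\tau/x^3$, the function $E$ is nonincreasing. Its use to control $J_\nu'(j_k)$ in partial fraction expansions also appears in \cite{CCP}. Define
\[
\rho_k=\frac1{W(a_k)|f'(a_k)|},\qquad r(y)=\frac{y^{\mu+1}}{W(y)\sqrt{y-\tau_+}} .
\]
From $u'(j_k)=2a_k^{\mu+1/2}f'(a_k)$ and $u'(j_k)^2=E(j_k)(1-\tau_+/a_k)$ we obtain
\begin{equation}\label{eq:rho}
\rho_k=\frac{2}{\sqrt{E(j_k)}}\;r(a_k)\qquad\text{whenever }a_k>\tau_+ .
\end{equation}
The first factor is nondecreasing in $k$.

\begin{lemma}\label{lem:mono}
\textup{(i)} If $P\le\mu+1$, then $\rho_k(a_k-a_1)$ is nondecreasing in $k\ge1$.

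\textup{(ii)} If $P\le\mu$ and $s\in\{1,2\}$, then $\rho_k\bigl(1-(a_1/a_k)^s\bigr)$ is nondecreasing in $k\ge1$.
\end{lemma}

\begin{proof}
(i) The term with $k=1$ is zero. By \eqref{eq:rho}, it suffices that $r(y)(y-a_1)$ be nondecreasing for $y\ge a_2$. The factor $y^{\mu+1}/W$ is nondecreasing. The derivative of $(y-a_1)/\sqrt{y-\tau_+}$ has the sign of $y+a_1-2\tau_+$, which is positive by \eqref{eq:zeros}.

(ii) Here $\mu\ge0$, so $\nu\ge-1/2$ and $a_1>\tau_+$. For $y\ge a_1$,
\[
r(y)\Bigl(1-\frac{a_1^s}{y^s}\Bigr)=\frac{y^\mu}{W(y)}\cdot\sqrt{\frac{y-a_1}{y-\tau_+}}\cdot\sqrt{y-a_1}\,\Bigl(1+\frac{a_1}y\Bigr)^{s-1}.
\]
The first two factors are nondecreasing. So is the remaining one: for $s=2$ its derivative has the sign of $y^2-a_1y+2a_1^2>0$.
\end{proof}

Now assume (A) and (B), and let $S=(-1)^nD/\Pi_n$. Since $f'(a_k)$ has sign $(-1)^k$, condition (A) gives the partial fraction expansion
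\begin{equation}\label{eq:S}
S(y)=S_\infty+\sum_{k=1}^n\frac{(-1)^{n-k}\rho_k}{y-a_k}.
\end{equation}
Put $M=\sum_{k=1}^n(-1)^{n-k}\rho_k$. We know from Proposition~\ref{prop:local} that $D$ has degree $d$ and a positive leading coefficient. Hence for odd $n$ we have $S_\infty=0$ and $M=\lim_{y\to\infty}yS(y)>0$, while for even $n$ we have $S_\infty>0$.

The sign of $M$ for even $n$ needs more work. Here and below we use the rule that $0\le t_1\le\dots\le t_n$ implies $\sum_k(-1)^{n-k}t_k\ge0$.

\begin{lemma}\label{lem:even}
Let $n$ be even and assume \textup{(A)}, \textup{(B)} and \textup{(C)}. Then $M\ge0$. If $\tau\le0$, then $S_\infty\le8M$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mono}(ii) gives $\sum_{k\le n}(-1)^k\rho_k/a_k^s\le M/a_1^s$ for $s=1,2$. We have $S(0)=1$, and (B) says that $S'(0)\le\sigma-W'(0)$. Evaluating \eqref{eq:S} and its derivative at $0$ therefore yields
\begin{equation}\label{eq:two}
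S_\infty\le1+\frac M{a_1},\qquad W'(0)\le\sigma+\frac M{a_1^2}.
\end{equation}

\emph{Case $\tau>0$.} Then $\nu>1/2$, because $\mu\ge P\ge0$. Suppose that $M<0$, so that $W'(0)<\sigma$. We show that $r$ is nondecreasing on $[a_1,\infty)$. By \eqref{eq:rho} the $\rho_k$ are then nondecreasing, which gives the contradiction $M\ge0$. We have
\[
\frac{yr'(y)}{r(y)}=\Bigl(\mu-\frac{yW'(y)}{W(y)}\Bigr)+\Bigl(\frac12-\frac{\tau}{2(y-\tau)}\Bigr).
\]
For $y\ge2\tau$ both terms are nonnegative. Let $a_1\le y<2\tau$ and $\psi(t)=t/(1+t)$. Apply Jensen's inequality with masses $p_i/\mu$ at $c_iy$ and the remaining mass at $0$:
\[
\frac{yW'(y)}{W(y)}=\sum_ip_i\psi(c_iy)\le\mu\,\psi\Bigl(\frac{yW'(0)}\mu\Bigr)\le\mu\,\psi(1)=\frac\mu2 .
\]
The last inequality uses $\mu/\sigma=(\nu+1)(2\nu+1)>2\tau$. Also $y-\tau>\nu(\nu+2)-\tau>2\nu$, so $\tau/(2(y-\tau))<\nu/4<\mu/2$. Thus $r'(y)>0$.

\emph{Case $\tau\le0$.} Now $r(y)/\sqrt y=y^\mu/W(y)$, so $\rho_k/j_k$ is nondecreasing. Hence
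\[
M\ge\rho_2-\rho_1\ge\rho_1\frac{j_2-j_1}{j_1}\ge\frac{2\rho_1}{j_1}=\frac{2j_1}{W(a_1)T_1(a_1)} .
\]
By $1+t\le e^t$ and \eqref{eq:two},
\[
W(a_1)T_1(a_1)\le\exp\bigl(a_1W'(0)-a_1\sigma+1\bigr)\le\exp(1+M/a_1).
\]
If $M\le1/7$, these two estimates and $a_1>2$ give $M\ge2\sqrt2\,e^{-15/14}>1/7$, a contradiction. So $M>1/7$, and $S_\infty\le1+M\le8M$.
\end{proof}

\begin{theorem}[Redheffer on the whole line]\label{thm:main}
Let $\nu>-1$ and $n\ge1$. Inequality \eqref{eq:R} holds for all $x\in\R$ if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold. In that case equality occurs exactly at $0,\pm j_1,\dots,\pm j_n$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Proposition~\ref{prop:local} gives (A) and (B), and shows that $D$ has degree $d$. By \eqref{eq:asym}, the product $D(x^2)W(x^2)\J_\nu(x)$ oscillates between both signs with amplitude of order $x^{2(d+P-\mu)}$. Since $\Pi_n(x^2)$ is of order $x^{2n}$, inequality \eqref{eq:R} forces $d+P-\mu\le n$. This is (C).

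\emph{Sufficiency.} Write \eqref{eq:S} as
\[
S(y)=S_\infty+\frac{V(y)}{y-a_1},\qquad V(y)=M+\sum_{k=1}^n(-1)^{n-k}\frac{\rho_k(a_k-a_1)}{y-a_k}.
\]
For $y>a_n$ and $s=1,2$, the numbers $\rho_k(a_k-a_1)/(y-a_k)^s$ are nonnegative and nondecreasing in $k\le n$, by Lemma~\ref{lem:mono}(i). Thus
\[
V\ge M\quad\text{and}\quad V'\le0\qquad\text{on }(a_n,\infty).
\]
For both parities of $n$ it follows that $S>0$ there. We claim that
\[
B(y)=\frac{y^\mu\sqrt{1+\tau_-/y}}{W(y)S(y)}
\]
is nondecreasing on $(a_n,\infty)$.

For odd $n$,
\[
B(y)=\frac{y^{\mu+1}}{W(y)}\cdot\frac1{V(y)}\cdot\Bigl(1-\frac{a_1}y\Bigr)\sqrt{1+\frac{\tau_-}y}.
\]
The first two factors are nondecreasing. The remaining one has logarithmic derivative at least $(a_1-\tau_-/2)/y^2$. This is positive, because $a_1>2$ whenever $\tau_->0$.

For even $n$, the factor $y^\mu/W$ is nondecreasing, and $-S'\ge V/(y-a_1)^2\ge0$. This proves the claim if $\tau_-=0$. If $\tau_->0$, Lemma~\ref{lem:even} gives $0<S_\infty\le8V$, and so
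\[
-\frac{S'(y)}{S(y)}\ge\frac1{8(y-a_1)^2+(y-a_1)}\ge\frac1{8y^2}\ge\frac{\tau_-}{2y(y+\tau_-)}=-\frac{d}{dy}\log\sqrt{1+\frac{\tau_-}y}.
\]
The claim follows in this case too.

Let $x_*$ maximize $|u|$ on $[j_n,j_{n+1}]$, so that $u'(x_*)=0$. We have $x_*^2>\tau_+$. Otherwise $|u|$ would be convex on $[j_n,x_*]$ with positive slope at $j_n$, and its slope could not vanish at $x_*$. For $x\ge x_*$ we have $E(x)\ge(1+\tau_-/x^2)u(x)^2$, with equality at $x_*$.

On $(a_n,a_{n+1})$, Proposition~\ref{prop:local} gives $SW|f|=D/g<1$. At $y=x_*^2$ this reads $\sqrt{E(x_*)}<B(x_*^2)$. Hence, for all $x\ge x_*$,
\[
\sqrt{1+\tau_-/x^2}\;|u(x)|\le\sqrt{E(x)}\le\sqrt{E(x_*)}<B(x_*^2)\le B(x^2).
\]
Equivalently, $D(x^2)W(x^2)|\J_\nu(x)|<(-1)^n\Pi_n(x^2)$, where $D(x^2)>0$. So \eqref{eq:R} holds strictly for $|x|\ge x_*$. Proposition~\ref{prop:local} covers $|x|<x_*$.
\end{proof}

\begin{remark}
The critical exponents are attained at every order. Given $p>0$, take $W=(1+cy)^p$; we show that some $c>0$ and some $D$ satisfy \textup{(A)} and \textup{(B)}.

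For odd $n$, let $D$ interpolate $g$ at $a_1,\dots,a_n$. At $c=0$ we have $1-D(0)=\omega(0)\,g[0,a_1,\dots,a_n]<0$ by Lemma~\ref{lem:dd}, while $D(0)\to0$ as $c\to\infty$. So $D(0)=1$ for some $c>0$.

For even $n$, let $D$ interpolate $g$ at $0,a_1,\dots,a_n$. Condition \textup{(B)} means $g[0,0,a_1,\dots,a_n]\ge0$. It holds strictly at $c=0$, and hence for small $c$. For even $n$ and $\nu=-1/2$ the critical exponent $0$ is attained by $W=1$. For even $n$ and $\nu<-1/2$ no weight satisfies \textup{(C)}.
\end{remark}

\begin{corollary}[The best inequality of order one]\label{cor:best}
Let $p_*=(2\nu+5)/4$. A weight satisfies
\begin{equation}\label{eq:one}
\J_\nu(x)\ge\frac{1-x^2/j_1^2}{W(x^2)}\qquad\text{for all }x\in\R
\end{equation}
if and only if $W(a_1)=\kappa$ and $P\le p_*$. One such weight is
\[
W_*(y)=\Bigl(1+\bigl(\kappa^{1/p_*}-1\bigr)\frac y{a_1}\Bigr)^{p_*}.
\]
Every other such weight gives a strictly smaller right side in \eqref{eq:one} at every $x\ne0,\pm j_1$.
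\end{corollary}

\begin{proof}
The first two statements are the case $n=1$ of Theorem~\ref{thm:main}. Let $W\neq W_*$ satisfy \eqref{eq:one}, and put $t=y/a_1$ and $s_i=\log(1+c_ia_1)$. Then $\sum_ip_is_i=\log\kappa$, and
\[
\log W(y)=\sum_ip_i\phi_t(s_i),\qquad \log W_*(y)=p_*\,\phi_t\Bigl(\frac{\log\kappa}{p_*}\Bigr).
\]
By \eqref{eq:phi}, $\phi_t$ is strictly convex on $[0,\infty)$ for $0<t<1$, and strictly concave there for $t>1$. Apply Jensen's inequality with masses $p_i/p_*$ at $s_i$ and the remaining mass at $0$. This measure is not a point mass, since $W\ne W_*$. We get $W>W_*$ for $0<t<1$ and $W<W_*$ for $t>1$. In both cases $(1-t)/W<(1-t)/W_*$.
\end{proof}

Taking $\nu=\mp1/2$ gives \eqref{eq:best}. The higher orders give two-sided bounds. Define
\[
C_n(x)=1+\frac4\pi\sum_{k=1}^n\frac{(-1)^{k-1}}{2k-1}\cdot\frac{4x^2}{(2k-1)^2-4x^2},\qquad
K_n(x)=1+2\sum_{k=1}^n\frac{(-1)^{k-1}x^2}{k^2-x^2}.
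\]
These are the partial sums of the Mittag-Leffler expansions of $1/\cos(\pi x)$ and $\pi x/\sin(\pi x)$. Their reciprocals, read as $0$ at the poles, therefore converge pointwise to $\cos(\pi x)$ and $\sin(\pi x)/(\pi x)$.

\begin{corollary}\label{cor:rational}
For all odd $n\ge1$, all even $n'\ge2$ and all $x\in\R$,
\[
\frac1{C_n(x)}\le\cos(\pi x)\le\frac1{C_{n'}(x)},\qquad
\frac1{K_n(x)}\le\frac{\sin(\pi x)}{\pi x}\le\frac1{K_{n'}(x)} .
\]
\end{corollary}

\begin{proof}
Let $\nu=\pm1/2$ and let $n\ge1$ be arbitrary. Let $H_n$ be the polynomial of degree at most $n$ that interpolates $1/T_n$ at $0,a_1,\dots,a_n$. Comparing residues and the value at $0$ gives
\[
\Sigma_n(y):=\frac{H_n(y)}{\Pi_n(y)}=1+\sum_{k=1}^n(-1)^{k-1}\frac{\kappa_k\,y}{a_k-y},\qquad \kappa_k=\frac2{j_k|\J_\nu'(j_k)|}.
\]
Here $\kappa_k=4/(\pi(2k-1))$ for $\nu=-1/2$ and $\kappa_k=2$ for $\nu=1/2$. So $\Sigma_n(\pi^2x^2)$ is $C_n(x)$ or $K_n(x)$, respectively. By Lemma~\ref{lem:dd} and Newton's formula, $H_n$ has degree $n$, has a positive leading coefficient, and is positive on $[a_n,\infty)$.

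For even $n$, the pair $D=H_n$, $W=1$ satisfies (A) and (C), and it satisfies (B) by the remark above. For odd $n$, $H_n$ has a negative root, because $H_n(0)=1$. So $H_n=(1+cy)D$ with $c>0$, and the pair $D$, $W=1+cy$ satisfies (A) and (C). In both cases Theorem~\ref{thm:main} gives $(-1)^{n-1}(H_nf-\Pi_n)\ge0$ on $[0,\infty)$.

To divide by $H_n$, we check that it is also positive on $[0,a_n]$. It is positive at the nodes. Put $a_0=0$ and $\Sigma_0=1$, and let $a_l<y<a_{l+1}$ with $0\le l<n$. Then
\[
(-1)^l\Sigma_n(y)=(-1)^l\Sigma_l(y)+\sum_{k=l+1}^n(-1)^{k-l-1}\frac{\kappa_k\,y}{a_k-y}.
\]
The first term is positive because $y>a_l$. The sum alternates, starts with a positive term, and its terms decrease in size. Thus $\Sigma_n(y)$ has the sign $(-1)^l$ of $\Pi_n(y)$, and $H_n(y)>0$.
\end{proof}

\begin{remark}
The bound $1/K_1$ is \eqref{eq:red}, and $1/K_3$ is the lower bound that Li and Li \cite{LL} obtained on $(0,1)$.

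On the interval of \cite{Yun}, the third-order cosine bound also beats the sharp polynomial-exponential lower bound $(1-y)(\pi/4)^y$ of \cite{BDKC}, which is false on the whole line. Precisely, for $y=4x^2\in(0,1)$,
\[
\cos(\pi x)>\frac1{C_3(x)}>(1-y)\Bigl(\frac\pi4\Bigr)^y>\frac{1-y}{1+(4/\pi-1)y}>\frac{1-y}{(1+y)^{1/\alpha_T}} .
\]
The last two steps follow from the convexity of $e(y)=\kappa^y$, where $\kappa=4/\pi$, and from Corollary~\ref{cor:best}. For the second step, write
\begin{align*}
(1-y)C_3(x)&=1+(\kappa-1)y-y(1-y)\,\kappa\Bigl(\frac1{3(9-y)}-\frac1{5(25-y)}\Bigr),\\
\kappa^y&=1+(\kappa-1)y-y(1-y)\,e[0,1,y].
\end{align*}
The expression in large parentheses increases in $y$, so it is at least $1/27-1/125>0.029$. On the other hand, $e[0,1,y]\le e[0,1,1]=\kappa(\log\kappa-1+\pi/4)<0.027\kappa$.
\end{remark}

\section{Quantum Error Bounds}

Consider phase estimation with a register of dimension $N\ge2$ and true phase $w$. The outcome $\ell\in\Z_N$ has probability \cite{CEMM}
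\[
\frac{\sin^2\bigl(\pi(Nw-\ell)\bigr)}{N^2\sin^2\bigl(\pi(Nw-\ell)/N\bigr)}.
\]
After shifting and reflecting the labels, we may assume that $Nw=\theta\in[0,1/2]$. The first $N$ terms of $0,1,-1,2,-2,\dots$ then list the outcomes by nondecreasing distance from the phase, and hence by nonincreasing probability.

\begin{definition}
For $1\le m<N$, let $Q_m(\theta)$ be the probability that the outcome is not among the first $m$ in this list.
\end{definition}

The estimate in \cite{CEMM,Yun} is $Q_2\le1-8/\pi^2$. For even $m$, Chappell et al.\ \cite{Cha} gave the worst-case value $Q_m(1/2)$. Magdon-Ismail and Dong \cite{MD} made this rigorous by showing that $Q_m$ is monotone, pairing the outcomes outside the window. We use the same pairing after unfolding the distribution onto $\Z$. This gives monotonicity for every $m$, and for even $m$ a rate of Redheffer type.

\begin{proposition}
For every $1\le m<N$, the function $Q_m$ is strictly increasing on $[0,1/2]$. Consequently, the outcome distribution at $\theta$ majorizes the one at $\theta'$ whenever $0\le\theta\le\theta'\le1/2$. For even $m$ and $y=(1-2\theta)^2$,
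\begin{equation}\label{eq:Q}
\Bigl(\frac{1-y}{1+(4/\pi-1)y}\Bigr)^2\le\frac{Q_m(\theta)}{Q_m(1/2)}\le(1-y)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $Q_m(0)=0$, so let $\theta>0$. The identity $\pi^2/\sin^2(\pi t)=\sum_{i\in\Z}(t-i)^{-2}$ shows that the outcome is distributed as $L$ modulo $N$, where
\[
\mathbb P(L=\ell)=\frac{\sin^2(\pi\theta)}{\pi^2(\ell-\theta)^2},\qquad \ell\in\Z .
\]
Thus $Q_m(\theta)=\mathbb P(L\in I)$ for a nonempty set $I\subset\Z$ that does not depend on $\theta$.

For odd $m$, the set $I$ is a union of pairs $\{\ell,-\ell\}$ with $\ell\ge1$. Such a pair has probability
\[
\frac{2\sin^2(\pi\theta)}{\pi^2}\cdot\frac{\ell^2+\theta^2}{(\ell^2-\theta^2)^2},
\]
which is strictly increasing in $\theta$.

For even $m$, the set $I$ is a union of pairs $\{\ell,1-\ell\}$ with $\ell\ge2$. With $x=1/2-\theta$ and $b=(2\ell-1)^2$, such a pair has probability
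\[
\frac{8\cos^2(\pi x)}{\pi^2}\cdot\frac{b+y}{(b-y)^2}
=\frac8{\pi^2b}\,(1-y)^2\,R(y),\qquad
R(y)=\Bigl(1+\frac yb\Bigr)\prod_{k\ge2,\ k\ne\ell}\Bigl(1-\frac y{(2k-1)^2}\Bigr)^2 .
\]
Here $R(0)=1$, and $(\log R)'\le\frac19-\frac2{25}-\frac2{49}<0$ on $[0,1]$. Since $y$ decreases from $1$ to $0$ as $\theta$ increases, summing over the pairs gives the monotonicity and the upper bound in \eqref{eq:Q}. Next, $(b+y)/(b-y)^2\ge1/b$ gives $Q_m(\theta)\ge Q_m(1/2)\cos^2(\pi x)$. The lower bound now follows from \eqref{eq:best}.

Finally, $1-Q_m(\theta)$ is the sum of the $m$ largest probabilities, which proves the majorization.
\end{proof}

The two bounds in \eqref{eq:Q} differ by a factor of at most $16/\pi^2$, uniformly in $N$, $m$ and $\theta$. For $m=2$ we have $Q_2(1/2)\le\mathbb P(L\notin\{0,1\})=1-8/\pi^2$. So one of the two nearest grid points is returned with probability at least
\[
1-16\Bigl(1-\frac8{\pi^2}\Bigr)\theta^2(1-\theta)^2 .
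\]
This exceeds $8/\pi^2$ unless the phase lies exactly halfway between them.

\end{document}
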